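\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem*{thm*}{\bf Theorem}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\title{Action variables and the center theorem\\ for manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a closed manifold of non-positive curvature, the center of the fundamental group acts by translations along a Euclidean factor of the universal cover. We study whether this remains true when the curvature assumption is replaced by the absence of conjugate points. We prove that it does, in every dimension and for every fundamental group, provided that the Hessian of the Busemann functions is Lipschitz on the unit tangent bundle and continuously differentiable on a suitable open set of full measure. With no regularity assumption, we prove that every circle action on the unit tangent bundle which preserves the Liouville form comes from a parallel vector field. Both results follow from a sharp differential inequality for the distribution of an action variable. The center theorem for arbitrary metrics without conjugate points is not settled here.
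\end{abstract}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\section*{Introduction}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\geq 2$, with universal cover $\tM$ and group of deck transformations $\Gamma$. We say that {\em the center theorem holds for $M$} if $\tM$ is a Riemannian product $\R^k\times N$ and the center of $\Gamma$ acts as a lattice of translations on $\R^k$ and trivially on $N$. This is the case when $M$ has non-positive curvature (see \cite{wol64,ly72}) and, more generally, when $M$ has no focal points (see \cite{osu76}). These results rest on convexity properties of the distance function.

Throughout this introduction we assume only that $M$ has no conjugate points. Then all the geodesics of $\tM$ are minimizing, but no convexity is available. The algebraic part of the center theorem survives: building on work of C.~Croke and V.~Schroeder \cite{cs86}, S.~Ivanov and V.~Kapovitch proved in \cite{ik14} that the centralizer of every non-trivial element of $\Gamma$ virtually splits. As far as we know, the isometric splitting is an open problem.

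For a torus, the center theorem says that the metric is flat. This is the Hopf conjecture, which was proved by E.~Hopf \cite{hop48} for $n=2$, by C.~Croke and B.~Kleiner \cite{ck95} when the foliation defined by the Busemann functions is Lipschitz, and by D.~Burago and S.~Ivanov \cite{bi94} in general. The proofs in higher dimension use the fact that $\tM$ looks like a normed space at large scale. If $\Gamma$ is the product of $\Z$ and a hyperbolic group, for instance, there is no such description.

The first aim of this paper is to prove the center theorem for an arbitrary group $\Gamma$, under a regularity assumption in the spirit of \cite{ck95}. Let $v$ be a unit vector at $x\in\tM$ and let $\gamma_v$ be the corresponding geodesic. Following L.~Green \cite{gre58}, we consider the symmetric endomorphism
\[
U(v) := \lim_{T\to+\infty} \Hess d\bigl(\gamma_v(-T),\cdot\bigr)\big|_x
\]
of $T_x\tM$. The map $U$ descends to the unit tangent bundle $SM$, and we call it the {\em Green tensor}. When $U$ is Lipschitz, the graphs of the gradients of the Busemann functions form a foliation of $S\tM$, which descends to $SM$ (see Section \ref{secfol}). We say that the Green tensor is {\em regular} if it is Lipschitz on $SM$ and of class $C^1$ on some connected open set of full measure which is a union of leaves. An exceptional set is allowed because the Green tensor of a product $\T^k\times N$ is typically not differentiable at the vectors which are tangent to $\T^k$.

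The second aim is to study hidden symmetries of the geodesic flow. A diffeomorphism of $SM$ which preserves the Liouville one-form commutes with the geodesic flow, but it need not come from a map of $M$. On the round sphere, for instance, the geodesic flow itself is a circle action of this kind. Our results are summarized in the following statement.

\begin{thm*}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ without conjugate points.
\begin{enumerate}
\item If the Green tensor is regular, then the center theorem holds for $M$.
\item With no assumption on the Green tensor, every smooth circle action on $SM$ which preserves the Liouville one-form is the lift of the flow of a parallel vector field on $M$.
\end{enumerate}
\end{thm*}

By (ii), a central element of $\Gamma$ is a translation along a Euclidean factor if and only if it is represented by the orbits of such a circle action. The closest earlier results that we know of are the theorem of C.~Croke and B.~Kleiner \cite{ck94} on geodesic flows which are conjugate to that of a Riemannian manifold with a parallel vector field, and the theorem of E.~Lerman and N.~Shirokova \cite{ls02} that a torus with toric integrable geodesic flow is flat. In (ii) there is no Riemannian model to compare with, and a single circle is enough.

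Statement (i) falls short of the full center theorem. Regularity is a genuine restriction, because even in negative curvature the Green tensor is in general only H\"older continuous. Remark \ref{missing} explains what is missing.

Let us describe the proof. A non-trivial central element $z$ determines a closed one-form $\theta$ of length one, which we see as a function on $TM$. We must show that this function is a first integral of the geodesic flow. In both parts of the theorem there is another function $I$, with $|I|\leq 1$ on $SM$, which is known to be a first integral and whose Hamiltonian flow is periodic, with orbits in the class of $z$. In (i) we construct $I$ as in the Arnold--Liouville theorem, by integrating the Liouville form along a loop in each leaf. An integration by parts gives the identity
\[
(n-1)\int_{SM} F(I)\,\theta\, d\mu = \int_{SM} F'(I)\,(1-I\theta)\, d\mu, \qquad \forall F\in C^1(\R),
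\]
where $\mu$ is the Liouville measure. This is a relative of the Duistermaat--Heckman formula \cite{dh82}. Since the metric is Riemannian, $\theta$ is distributed like a coordinate function on the round sphere. A Fenchel inequality then bounds the integral of $\theta$ over a set in terms of the measure of that set. When applied to the superlevels of $I$, these two facts yield a monotone quantity whose boundary behavior forces it to vanish, and the equality case gives $I=\theta$.

This rigidity criterion is proved in Section \ref{secrig}. Parts (ii) and (i) of the theorem are deduced from it in Sections \ref{seccen} and \ref{secfol}, respectively.

\section{A rigidity criterion}
\label{secrig}

\paragraph{Conventions.}
In this section $M$ may have conjugate points. We identify $TM$ with $T^*M$ by the metric, and we denote by $\mu$ the Liouville probability measure on $SM$. If $I$ is a $C^1$ function on an open subset of $TM$, its fiberwise gradient is denoted by
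\[
V(v) := \partial_v I(v)\in T_xM, \qquad v\in T_xM.
\]
The sign of the Hamiltonian vector field $X_I$ is such that its projection to $M$ is $V$. The Hamiltonian flow of $v\mapsto |v|$ is then the geodesic flow at unit speed.

We fix a smooth closed one-form $\theta$ on $M$ with $|\theta|\equiv 1$, and we denote by $Z$ the dual vector field.

\begin{defn}
\label{action}
A function $I$ on the complement of the zero section of $TM$ is an {\em action variable for $\theta$} if the following conditions hold:
\begin{enumerate}
\item $I$ is positively homogeneous of degree one, and its restriction to $SM$ is Lipschitz and takes values in $[-1,1]$;
\item there is an open cone $\mathcal{O}$ of full measure on which $I$ is of class $C^1$ and $X_I$ generates a continuous flow $\psi:\R\times\mathcal{O}\to\mathcal{O}$, which preserves the norm and the Liouville volume of $TM$;
\item there is a number $\ell>0$ such that
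\[
\int_0^{\ell}\theta\bigl(V(\psi_t v)\bigr)\,dt=\ell, \qquad \forall v\in\mathcal{O}.
\]
\end{enumerate}
\end{defn}

\begin{thm}
\label{rigid}
If $I$ is an action variable for $\theta$, then $I=\theta$ and the vector field $Z$ is parallel.
\end{thm}

We first prove two lemmas.

\paragraph{An integral identity.}

\begin{lem}
\label{ident}
If $I$ is an action variable for $\theta$, then
\begin{equation}
\label{virial}
(n-1)\int_{SM} F(I)\,\theta\, d\mu = \int_{SM} F'(I)\,(1-I\theta)\, d\mu, \qquad \forall F\in C^1(\R).
\end{equation}
\end{lem}

\begin{proof}
On the complement of the zero section, set $r:=|v|$, $s:=I(v)/r$ and $c:=\theta(v)/r$. Let $a$ be a non-negative, non-zero smooth function with compact support in $]0,+\infty[$. The function $G:=a(r)F(s)$ is Lipschitz and compactly supported on $TM$. Therefore its fiberwise derivative $\partial_ZG$ in the direction of $Z$ has integral zero on each fiber. On $\mathcal{O}$ we have
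\[
\partial_Z r=c,\qquad \partial_Z s=\frac{\theta(V)-sc}{r},
\]
and hence
\begin{equation}
\label{parts}
\int_{TM}\Bigl( a'(r)F(s)\,c+\frac{a(r)}{r}F'(s)\bigl(\theta(V)-sc\bigr)\Bigr)=0.
\end{equation}
The flow $\psi$ preserves the volume and the functions $r$ and $s$. By averaging along $\psi_t$ for $t\in[0,\ell]$ and by using condition (iii), we can replace $\theta(V)$ by $1$ in (\ref{parts}). The volume of $TM$ is a constant multiple of $r^{n-1}\,dr\,d\mu$, and
\[
\int_0^{\infty}a'(r)\,r^{n-1}\,dr=-(n-1)\int_0^{\infty}a(r)\,r^{n-2}\,dr.
\]
The identity (\ref{virial}) follows.
\end{proof}

For $s\in\R$ we consider the superlevel $\{I>s\}\subset SM$ and we set
\[
m(s):=\mu\bigl(\{I>s\}\bigr),\qquad Q(s):=\int_{\{I>s\}}\theta\,d\mu,\qquad W(s):=m(s)-sQ(s).
\]

\begin{lem}
\label{ode}
The function $W$ is Lipschitz on $\R$ and $W'=-nQ$ almost everywhere.
\end{lem}

\begin{proof}
Let $\varphi\in C^{\infty}_c(\R)$ and let $F(t):=\int_{-\infty}^t\varphi$. By Fubini's theorem,
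\[
\int F(I)\,\theta\,d\mu=\int_{\R}\varphi\, Q\,ds,\qquad
\int \varphi(I)\,d\mu=\int_{\R}\varphi'\, m\,ds,\qquad
\int I\varphi(I)\,\theta\,d\mu=\int_{\R}(s\varphi)'\,Q\,ds.
\]
So (\ref{virial}) becomes
\[
n\int_{\R}\varphi\, Q\,ds=\int_{\R}\varphi'\,W\,ds,
\]
that is, $W'=-nQ$ in the sense of distributions. The conclusion follows because $Q$ is bounded and $W$ is right-continuous.
\end{proof}

\paragraph{Comparison with the round sphere.}
Let $m_0$, $Q_0$ and $W_0$ be the functions which are obtained by replacing $I$ with $\theta$ in the above definitions. Each fiber of $SM$ is a round sphere and $|\theta|=1$. Therefore the distribution of $\theta$ with respect to $\mu$ has density $\kappa(1-\tau^2)^{(n-3)/2}$ on $]-1,1[$, where $\kappa>0$ depends only on $n$. For $\tau\in\,]-1,1[$ we find
\begin{equation}
\label{model}
Q_0(\tau)=\frac{\kappa}{n-1}(1-\tau^2)^{\frac{n-1}{2}}>0,\qquad
W_0'(\tau)=-\kappa(1-\tau^2)^{\frac{n-1}{2}}-Q_0(\tau)=-nQ_0(\tau).
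\end{equation}
Since $W_0(-1)=1$ and $W_0(1)=0$, the function $W_0$ is a decreasing diffeomorphism from $]-1,1[$ onto $]0,1[$. For all $s$ and $\tau$ we have the Fenchel inequality
\begin{equation}
\label{fenchel}
Q(s)-\tau\, m(s)=\int_{\{I>s\}}(\theta-\tau)\,d\mu\leq\int_{\{\theta>\tau\}}(\theta-\tau)\,d\mu=Q_0(\tau)-\tau\, m_0(\tau).
\end{equation}
Equality holds if and only if the sets $\{I>s\}$ and $\{\theta>\tau\}$ agree up to a null set.

\paragraph{Proof of Theorem \ref{rigid}.}
Let $s_-$ and $s_+$ be the minimum and the maximum of $I$ on $SM$. They belong to $[-1,1]$. The function $\theta$ has mean zero, so $W=1$ on $]-\infty,s_-[$, while $W=0$ on $[s_+,+\infty[$. By the continuity of $W$ we get $W(s_-)=1$ and $s_-<s_+$. For $s\in\,]s_-,s_+[$ both of the numbers
\[
W(s)=\int_{\{I>s\}}(1-s\theta)\,d\mu,\qquad 1-W(s)=\int_{\{I\leq s\}}(1-s\theta)\,d\mu
\]
are positive. Hence
\[
\tau:=W_0^{-1}\circ W\,:\ ]s_-,s_+[\ \longrightarrow\ ]-1,1[
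\]
is a well-defined locally Lipschitz function, and $\tau(s)\to\pm1$ for $s\to s_{\pm}$. By Lemma \ref{ode} and (\ref{model}),
\begin{equation}
\label{chain}
Q(s)=Q_0(\tau(s))\,\tau'(s)\qquad\mbox{for almost every } s\in\,]s_-,s_+[.
\end{equation}
We apply (\ref{fenchel}) with $\tau=\tau(s)$ and we substitute $m(s)=W(s)+sQ(s)$ and $m_0(\tau)=W_0(\tau)+\tau Q_0(\tau)$. The terms which involve $W(s)=W_0(\tau)$ cancel, and we are left with
\[
(1-s\tau)\,Q(s)\leq(1-\tau^2)\,Q_0(\tau).
\]
By (\ref{chain}), this is equivalent to
\begin{equation}
\label{diffineq}
(1-s\tau)\,\tau'\leq 1-\tau^2\qquad\mbox{almost everywhere.}
\end{equation}
Consider the locally Lipschitz function
\[
q(s):=\frac{s-\tau(s)}{\sqrt{1-\tau(s)^2}}.
\]
Its derivative is
\[
q'=\frac{1-\tau^2-(1-s\tau)\,\tau'}{(1-\tau^2)^{3/2}},
\]
so $q$ is non-decreasing by (\ref{diffineq}). On the other hand, the bound $|s|\leq1$ gives
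\[
-\sqrt{\frac{1+\tau}{1-\tau}}\leq q\leq\sqrt{\frac{1-\tau}{1+\tau}}.
\]
Thus the limit of $q$ at $s_-$ is non-negative and its limit at $s_+$ is non-positive. It follows that $q$ vanishes identically.

Therefore $\tau(s)=s$ and $s_{\pm}=\pm1$. Moreover, equality holds in (\ref{diffineq}), and hence in (\ref{fenchel}) with $\tau=s$, for almost every $s\in\,]-1,1[$. For these values of $s$ the sets $\{I>s\}$ and $\{\theta>s\}$ agree up to a null set. Hence $I=\theta$ almost everywhere, and by continuity everywhere.

Since $\psi$ preserves the norm, the smooth functions $\theta$ and $|v|$ Poisson commute on the dense set $\mathcal{O}$. So $\theta$ is a first integral of the geodesic flow, which means that $\nabla\theta$ is skew-symmetric. This tensor is also symmetric, because $\theta$ is closed. Therefore $\nabla\theta=0$.
\hfill$\Box$

\section{Central elements and circle actions}
\label{seccen}

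From now on $M$ has no conjugate points. The exponential map at every point of $\tM$ is then a diffeomorphism. In particular, all the geodesics of $\tM$ are minimizing and the distance $d$ is smooth outside of the diagonal.

\paragraph{The one-form of a central element.}
The following lemma is essentially known (see \cite{cs86,ik14}). We include its short proof.

\begin{lem}
\label{central}
Let $z\neq1$ be a central element of $\Gamma$. Then:
\begin{enumerate}
\item the function $x\mapsto d(x,zx)$ has a constant value $\ell>0$;
\item the unit vector field $Z(x):=\ell^{-1}\exp_x^{-1}(zx)$ is smooth and $\Gamma$-invariant, its integral curves are geodesics, and its time-$\ell$ map is $z$;
\item $Z=\nabla b$ for a smooth function $b:\tM\to\R$ which satisfies $b\circ z=b+\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $x\mapsto d(x,zx)$ is smooth, because $z$ has no fixed points, and it is $\Gamma$-invariant, because $z$ is central. So it has a maximum and a minimum. By the first variation formula, $x$ is a critical point if and only if $z$ translates the geodesic through $x$ and $zx$. This geodesic is minimizing, so at a critical point
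\[
d(x,zx)=\lim_{k\to\infty}\frac{d(x,z^kx)}{k}.
\]
The right-hand side does not depend on $x$. Hence the maximum and the minimum coincide and every point is critical. This proves (i) and (ii).

Fix $x_0\in\tM$ and set
\[
b(y):=\lim_{k\to\infty}\bigl(k\ell-d(y,z^kx_0)\bigr).
\]
The sequence is non-decreasing and bounded. The function $b$ is 1-Lipschitz and satisfies $b\circ z=b+\ell$. Therefore
\[
b(x)+\ell-d(y,zx)\leq b(y)\leq b(x)-\ell+d(y,z^{-1}x),\qquad\forall x,y\in\tM.
\]
As functions of $y$, both bounds are smooth near $x$, where they have value $b(x)$ and gradient $Z(x)$. Hence $b$ is differentiable and $\nabla b=Z$.
\end{proof}

The form $db$ descends to a smooth closed one-form of length one on $M$, which we denote by $\theta_z$.

\paragraph{Proof of part (ii) of the theorem.}
Consider a non-trivial smooth action of $\R/\Z$ on $SM$ which preserves the Liouville one-form $\lambda$. Let $R$ be its generator and set $K:=\lambda(R)$. Cartan's formula gives
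\begin{equation}
\label{cartan}
d\lambda(R,\cdot)=-dK\qquad\mbox{on }SM.
\end{equation}
Since $\lambda$ is a contact form and $R$ is not identically zero, $K$ is not identically zero. We extend the action to the complement of the zero section by requiring it to commute with positive dilations. The extended action preserves the norm, and it is the Hamiltonian flow of the homogeneous extension of $K$ of degree one.

The flow of $R$ lifts to a flow on $S\tM$ which commutes with $\Gamma$. Its time-one map covers the identity, so it is given by a central element $z$ of $\Gamma$.

Let $v\in S\tM$ be a maximum point of $|K|$. The function $K$ is constant along the orbit of $v$, so $dK$ vanishes along this orbit. By (\ref{cartan}), on this orbit $R$ is $K(v)$ times the geodesic vector field. Hence
\[
\gamma_v(K(v))=z\,\gamma_v(0).
\]
Since $\gamma_v$ is minimizing and $K(v)\neq0$, the element $z$ is not trivial, and the number $\ell$ of Lemma \ref{central} equals $|K(v)|=\max_{SM}|K|$.

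Thus $I:=K/\ell$ satisfies conditions (i) and (ii) of Definition \ref{action}. In time $\ell$, its lifted flow moves the foot point of every vector from $x$ to $zx$. The integral in condition (iii), for the form $\theta_z$, is therefore $b(zx)-b(x)=\ell$. So $I$ is an action variable for $\theta_z$. By Theorem \ref{rigid}, $Z$ is parallel and $K(v)=\langle \ell Z,v\rangle$. The Hamiltonian flow of the latter function is the lift of the flow of $\ell Z$.
\hfill$\Box$

\begin{cor}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ without conjugate points. Let $G$ be a compact connected Lie group which acts smoothly and effectively on $SM$ preserving the Liouville one-form. Then $G$ is a torus, and it acts by lifts of isometries which are generated by parallel vector fields.
\end{cor}

\begin{proof}
The Lie algebra of $G$ is spanned by the generators of circle subgroups. These act by lifts of parallel vector fields, and parallel vector fields commute.
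\end{proof}

\section{The action variable of the horospherical foliation}
\label{secfol}

In this section the Green tensor is assumed to be regular. We fix a central element $z\neq1$, together with $\ell$, $Z$ and $b$ as in Lemma \ref{central}, and we construct an action variable for $\theta_z$.

\paragraph{The Green tensor.}
We begin with some standard facts (see \cite{gre58,eo76,esc77}). For a unit vector $v$ at $x\in\tM$ and $T>0$, set
\[
U_T(v):=\Hess d\bigl(\gamma_v(-T),\cdot\bigr)\big|_x.
\]
This endomorphism vanishes on $v$. Let $A(t)$ be the Jacobi tensor on the normal bundle of the geodesic $t\mapsto\gamma_v(-t)$ such that $A(0)=0$ and $A'(0)=\mathrm{id}$. In a parallel orthonormal frame of this bundle,
\begin{equation}
\label{green}
\frac{d}{dT}U_T(v)=-A(T)^{-1}\bigl(A(T)^{-1}\bigr)^*,\qquad A'(t)A(t)^{-1}=U_t\bigl(-\gamma_v'(-t)\bigr).
\end{equation}
So $U_T$ decreases to $U$. Since $U$ is continuous and $SM$ is compact, the convergence is uniform, by Dini's theorem applied to the trace.

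In particular, $U_t$ is uniformly bounded for $t\geq1$. By the second identity in (\ref{green}), the norms $\|A(t)^{-1}\|$ for $t\in[T,T+1]$ are then comparable, uniformly in $T\geq1$ and in $v$. By the first identity,
\[
\|A(T)^{-1}\|^2\leq C\,\mathrm{tr}\bigl(U_T(v)-U_{T+1}(v)\bigr),
\]
and the right-hand side tends to zero uniformly in $v$. Here and below, $C$ denotes positive constants which depend only on $M$ and $z$. The number $\|A(T)^{-1}\|$ is the norm of the differential of the map $p\mapsto\nabla d(p,\cdot)|_x$ at $p=\gamma_v(-T)$. By integrating along the segment from $p$ to $z^{-1}p$, which has length $\ell$, we obtain
\begin{equation}
\label{diverge}
\nabla d(p,\cdot)-\nabla d(z^{-1}p,\cdot)\longrightarrow0\qquad\mbox{locally uniformly on $\tM$, for }p\to\infty.
\end{equation}

\paragraph{The foliation.}
The Busemann function of the unit vector $v$ at $x$ is
\[
u_v(y):=\lim_{T\to+\infty}\bigl(d(\gamma_v(-T),y)-T\bigr).
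\]
The Hessian of $d(p,\cdot)$ at $y$ is $U_{d(p,y)}(\nabla d(p,\cdot)|_y)$. By the uniform convergence of $U_T$ and the Arzel\`a--Ascoli theorem, the above limit holds in $C^1_{\mathrm{loc}}$, and then in $C^2_{\mathrm{loc}}$. We extend $u_v$ and $U(v)$ to all non-zero vectors $v$ as positively homogeneous functions of degree one. Then
\begin{equation}
\label{hessian}
u_v(x)=0,\qquad \nabla u_v(x)=v,\qquad|\nabla u_v|\equiv|v|,\qquad\Hess u_v=U(\nabla u_v).
\end{equation}
The extended map $U$ is Lipschitz on each tangent space, with a uniform constant $\Lambda>0$.

Set $P_y(v):=\nabla u_v(y)$. By (\ref{hessian}), along every smooth curve $\sigma$ in $\tM$ the vector field $w(t):=P_{\sigma(t)}(v)$ solves the ordinary differential equation
\begin{equation}
\label{transport}
\nabla_t w=U(w)\,\sigma'.
\end{equation}
By uniqueness, the graphs of two of the vector fields $\nabla u_v$ are either disjoint or equal. We call these graphs the {\em leaves}. They are Lagrangian submanifolds of class $C^1$. They are invariant under the geodesic flow, because the integral curves of a gradient of constant length are geodesics. By Gronwall's lemma,
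\begin{equation}
\label{bilip}
e^{-\Lambda d(x,y)}|v-v'|\leq|P_y(v)-P_y(v')|\leq e^{\Lambda d(x,y)}|v-v'|,\qquad\forall v,v'\in T_x\tM\setminus\{0\}.
\end{equation}

Let $\mathcal{O}\subset TM$ be the cone over the connected open set of full measure which appears in the definition of regularity. Its preimage $\widetilde{\mathcal{O}}\subset T\tM$ is a union of leaves on which $U$ is $C^1$. By applying (\ref{transport}) along the geodesic from the foot point of $v$ to $y$, we see that the map $(v,y)\mapsto P_y(v)$ is of class $C^1$ on $\widetilde{\mathcal{O}}\times\tM$.

\paragraph{The action variable.}
Since $d(p,zy)=d(z^{-1}p,y)$, the limit (\ref{diverge}) shows that the function $u_v\circ z-u_v$ is constant. We denote its value by $\ell\, I(v)$. If $v\in T_x\tM$ and $\sigma$ is the integral curve of $Z$ which starts at $x$, then
\begin{equation}
\label{defI}
I(v)=\frac{u_v(zx)}{\ell}=\frac{1}{\ell}\int_0^{\ell}\bigl\langle P_{\sigma(t)}(v),\sigma'(t)\bigr\rangle\,dt.
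\end{equation}
The function $I$ is constant on each leaf, it is positively homogeneous of degree one, and it satisfies $|I(v)|\leq|v|$. It is $\Gamma$-invariant, because $z$ is central. By (\ref{transport}) and (\ref{defI}), it is Lipschitz on $SM$ and of class $C^1$ on $\mathcal{O}$. In particular, its fiberwise gradient $V$ is bounded on $\mathcal{O}$.

\paragraph{The angle variables.}
Given $v\in\widetilde{\mathcal{O}}$ with foot point $x$, we define
\[
Y_v:\tM\to T_x\tM,\qquad Y_v(y):=\partial_v\,u_v(y),
\]
where the gradient is taken within $T_x\tM$. We also set $B(y):=D_vP_y(v):T_x\tM\to T_y\tM$, which is invertible by (\ref{bilip}). The difference $u_v(y')-u_v(y)$ is the integral of $P(v)$ along any curve from $y$ to $y'$. By differentiating with respect to $v$, we find that $Y_v$ is of class $C^1$ and
\begin{equation}
\label{angle}
DY_v(y)=B(y)^*,\qquad Y_v(x)=0,\qquad Y_v(zx)=\ell\,V(v).
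\end{equation}

\begin{lem}
\label{inject}
Let $r_0:=(\log2)/\Lambda$. If $v\in\widetilde{\mathcal{O}}$ and $0<d(y,y')<r_0$, then $Y_v(y)\neq Y_v(y')$.
\end{lem}

\begin{proof}
Let $\sigma:[0,r]\to\tM$ be the unit speed geodesic from $y$ to $y'$. We use a parallel orthonormal frame along $\sigma$, in which $\sigma'$ is a constant unit vector $e$. By linearizing (\ref{transport}) we get
\[
B(\sigma(t))=E(t)B(y),\qquad\mbox{where }\|E(t)-\mathrm{id}\|\leq e^{\Lambda t}-1<1.
\]
By (\ref{angle}),
\[
Y_v(y')-Y_v(y)=B(y)^*\int_0^rE(t)^*e\,dt.
\]
The integral has positive scalar product with $e$, and $B(y)^*$ is invertible.
\end{proof}

\begin{lem}
\label{flow}
The continuous vector field $X_I$ generates a continuous flow $\psi$ on $\widetilde{\mathcal{O}}$, which preserves the leaves, the norm and the Liouville volume. If $y_v(t)$ denotes the foot point of $\psi_tv$, then
\begin{equation}
\label{linear}
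Y_v\bigl(y_v(t)\bigr)=t\,V(v),\qquad\forall t\in\R.
\end{equation}
\end{lem}

\begin{proof}
The leaves are Lagrangian and $I$ is constant on them, so $X_I$ is tangent to the leaves. Fix $x\in\tM$. The map $P_x:\widetilde{\mathcal{O}}\to T_x\tM$ is of class $C^1$ and its fibers are the leaves. So $P_x$ is constant along every integral curve of $X_I$, and hence each integral curve stays in one leaf.

Let $v\in\widetilde{\mathcal{O}}$. By differentiating the identity $I(P_y(v))=I(v)$ with respect to $v$, we obtain
\[
B(y)^*\,V\bigl(P_y(v)\bigr)=V(v).
\]
Together with (\ref{angle}), this shows that every integral curve which starts at $v$ satisfies (\ref{linear}). Since $Y_v$ is a local diffeomorphism, the integral curves of $X_I$ are unique. They are complete, because $V$ is bounded and the leaves are graphs over $\tM$. Uniqueness implies that the flow is continuous.

Finally, we approximate $I$ locally in the $C^1$ topology by smooth Hamiltonians. Their local flows preserve the volume. By the Arzel\`a--Ascoli theorem and by uniqueness, they converge locally uniformly to $\psi$. Hence $\psi$ preserves the volume.
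\end{proof}

By (\ref{angle}) and (\ref{linear}), the points $y_v(\ell)$ and $zx$ have the same image under $Y_v$. We do not know a priori that $Y_v$ is injective, so a further argument is needed to show that they coincide.

\begin{lem}
\label{period}
If $v\in\widetilde{\mathcal{O}}$ has foot point $x$, then $y_v(\ell)=zx$.
\end{lem}

\begin{proof}
By homogeneity it is enough to consider unit vectors. The function
\[
D(v):=d\bigl(y_v(\ell),zx\bigr)
\]
is continuous and $\Gamma$-invariant, so it descends to the connected set $\mathcal{O}\cap SM$. By Lemma \ref{inject}, it takes values in $\{0\}\cup[r_0,+\infty[$. Hence it suffices to find one vector at which $D<r_0$. Since $\mathcal{O}$ is dense, it is enough to prove the estimate
\begin{equation}
\label{near}
D(v)\leq C\,|v-Z(x)|.
\end{equation}

Let $\sigma$ be as in (\ref{defI}) and set $w_t(v):=P_{\sigma(t)}(v)-|v|\,\sigma'(t)$. Since $|P_{\sigma(t)}(v)|=|v|$, formula (\ref{defI}) can be rewritten as
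\begin{equation}
\label{square}
I(v)=|v|-\frac{1}{2\ell\,|v|}\int_0^{\ell}|w_t(v)|^2\,dt.
\end{equation}
The leaves are invariant under the geodesic flow, so $P_{\sigma(t)}(Z(x))=\sigma'(t)$. By (\ref{bilip}), the map $w_t$ is Lipschitz, uniformly for $t\in[0,\ell]$, and for every unit vector $v$ the number $|w_t(v)|$ is comparable to $|v-Z(x)|$. Therefore (\ref{square}) and its derivative with respect to $v$ give
\begin{equation}
\label{pole}
C^{-1}|v-Z(x)|^2\leq1-I(v)\leq C\,|v-Z(x)|^2,\qquad|V(v)-Z(x)|\leq C\,|v-Z(x)|,
\end{equation}
for every unit vector $v\in\widetilde{\mathcal{O}}$ with foot point $x$.

The flow $\psi$ preserves $I$ and the norm. By the first estimate in (\ref{pole}), the vector $\psi_tv$ differs from $Z(y_v(t))$ by at most $C|v-Z(x)|$, for every $t$. By the second one,
\[
\bigl|y_v'(t)-Z(y_v(t))\bigr|\leq C\,|v-Z(x)|.
\]
The vector field $Z$ is smooth and $\Gamma$-invariant, and its time-$\ell$ map is $z$. So (\ref{near}) follows from Gronwall's lemma.
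\end{proof}

\paragraph{Proof of part (i) of the theorem.}
We have already checked condition (i) of Definition \ref{action} for the function $I$. The flow of Lemma \ref{flow} commutes with $\Gamma$, and its projection to $\mathcal{O}$ satisfies condition (ii). By Lemma \ref{period},
\[
\int_0^{\ell}\theta_z\bigl(V(\psi_tv)\bigr)\,dt=b(zx)-b(x)=\ell,
\]
which is condition (iii). By Theorem \ref{rigid}, the vector field $Z$ is parallel.

Thus every central element $z$ is the time-one map of the parallel vector field $x\mapsto\exp_x^{-1}(zx)$. By the de Rham decomposition theorem, these vector fields span a Euclidean factor $\R^k$ of $\tM=\R^k\times N$. The center acts by translations on $\R^k$ and trivially on $N$. These translations span $\R^k$ and form a discrete group, because $\Gamma$ acts properly. Hence they form a lattice.
\hfill$\Box$

\begin{rem}
Let $N$ be a closed negatively curved manifold which is either a surface or strictly $1/4$-pinched. Its Green tensor $U_N$ is of class $C^1$ by \cite{hp75}. The Green tensor of the product of a flat torus with $N$ is
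\[
U(v_0,v_1)=0\oplus U_N(v_1),
\]
where $U_N$ is extended by homogeneity. It is Lipschitz, and it is of class $C^1$ on the set $\{v_1\neq0\}$, which is connected, has full measure and is a union of leaves. So these products have a regular Green tensor, and the assumption of part (i) is not restricted to flat manifolds.
\end{rem}

\begin{rem}
\label{missing}
By Theorem \ref{rigid} and by the last step of the above proof, the center theorem holds for $M$ if and only if $\theta_z$ has an action variable for every central element $z\neq1$. When the Green tensor is merely continuous, (\ref{defI}) still defines a first integral $I$ with $|I|\leq1$ on $SM$. The identity (\ref{virial}) involves no derivatives of $I$, so it makes sense for this function. However, our proof of it goes through the Hamiltonian flow of $I$, and we do not know whether it holds in that generality.
\end{rem}

\end{document}
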